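\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathrm L}
\newcommand{\Ap}[1]{\ensuremath{\mathrm A_{#1}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Sharp estimates for $\mathrm A_1$-regularity]
{Sharp estimates for $\mathbf A_1$-regularity\\
and Calder\'on--Zygmund operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Banach lattice, Calder\'on--Zygmund operator, Riesz transform,
Hardy--Littlewood maximal operator}

\begin{abstract}
Let $X$ be a Banach lattice on $\R^n$ with the Fatou property, and let $A$ and
$B$ be the norms of the Hardy--Littlewood maximal operator in $X$ and $X'$.
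We show that every Calder\'on--Zygmund operator has norm
$O(A\log(eB)+B\log(eA))$ in $X$. Conversely,
$A+B=O((1+\|R\|_X)^\alpha)$, where $\alpha=3/2$ if $R$ is the Hilbert transform
or the vector of all Riesz transforms, $\alpha=2$ if $R$ is a single Riesz
transform and $n\ge2$, and $\alpha=3$ if $R$ is any operator nondegenerate
along a direction. All four estimates are optimal (the last one for $n\ge3$).
No convexity, concavity or order continuity of $X$ is assumed.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Singular integrals and the Hardy--Littlewood maximal operator $M$ control each
other in a wide class of function spaces. In weighted Lebesgue spaces both are
usually measured against the Muckenhoupt constant of the weight. In a general
lattice the Muckenhoupt condition no longer ensures boundedness, and the
operators have to be compared directly. The main theorem of
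Rutsky~\cite{Ru1} states that in a $p$-convex and $q$-concave Banach lattice
$X$ with the Fatou property, $1<p,q<\infty$, a suitably nondegenerate
Calder\'on--Zygmund operator is bounded exactly when $X$ and its order dual
$X'$ are \Ap1-regular, that is, when $M$ is bounded in both.

We remove the geometric assumptions from this theorem and find its optimal
quantitative form in both directions. As in~\cite{Ru1}, $\Omega$ is a
$\sigma$-finite measure space, and operators act in the first variable of
$\R^n\times\Omega$. The terminology is explained in Section~\ref{s:prel} and
Definition~\ref{d:nd}.

\begin{theorem}\label{t:equiv}
Let $X$ be a Banach lattice on $\R^n\times\Omega$ with the Fatou property, and
let $R$ be an \Ap2-nondegenerate Calder\'on--Zygmund operator. Then these three
properties are equivalent:
\begin{enumerate}
\item $M$ is bounded in $X$ and in $X'$;
\item every Calder\'on--Zygmund operator is bounded in $X$;
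\item $R$ is bounded in $X$.
\end{enumerate}
\end{theorem}

The next theorem is our main result. We write $\|U\|_X$ for the norm of an
operator $U$ in $X$. Implied constants never depend on $X$.

\begin{theorem}\label{t:main}
Let $X$ be a Banach lattice on $\R^n\times\Omega$ with the Fatou property, put
$A=\|M\|_X$ and $B=\|M\|_{X'}$, and let $T$ be a Calder\'on--Zygmund operator.
Then
\begin{equation}\label{e:direct}
\|T\|_X\lesssim A\log(eB)+B\log(eA).
\end{equation}
In the opposite direction,
\begin{equation}\label{e:converse}
A+B+\|T\|_X\lesssim(1+\|R\|_X)^\alpha
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] $R=(R_1,\dots,R_n)$ is the vector of Riesz transforms (the Hilbert
transform if $n=1$), and $\alpha=\frac32$;
\item[(ii)] $R$ is a single Riesz transform, $n\ge2$, and $\alpha=2$;
\item[(iii)] $R$ is a bounded linear operator in $\LL_2(\R^n)$ that is
nondegenerate along a direction, and $\alpha=3$.
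\end{itemize}
These estimates are optimal. For all $a,b\ge1$ there is a lattice with
$A\lesssim a$, $B\lesssim b$ and $\|R_n\|_X\gtrsim a\log(eb)+b\log(ea)$.
For every $K\ge1$ there is a lattice with $\|R\|_X\lesssim K$ and
$A\gtrsim K^\alpha$; in case~\textup{(iii)} this holds for $R=R_1R_n$, $n\ge3$.
\end{theorem}

Let us compare this with earlier work. The proof of $3\Rightarrow1$
in~\cite{Ru1} had a gap. It was repaired in~\cite{Ru2} under the same convexity
assumptions and the stronger requirement that $R$ and $R^*$ be nondegenerate
along a direction. For the full vector of Riesz transforms the convexity
assumptions were removed in~\cite{Ru3}. Nieraeth~\cite{Ni} treated operators
nondegenerate along a direction in order continuous lattices. Her proof uses
the factorization through weighted $\LL_2$ spaces due to Kalton, Lorist and
Weis~\cite[\S2.3]{KLW}, from which the order continuous case of
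Theorem~\ref{t:equiv} can also be derived. Sawano, Izuki and Noi~\cite{SIN}
characterized condition~1 by vector-valued maximal inequalities without order
continuity.

The usual bound in place of~\eqref{e:direct} is the product $AB$; see
\cite[Lemma~3.4]{LoNi} and~\cite{Ni}. Our logarithm is related to the one in the
weak type \Ap1 estimate of Lerner, Ombrosi and P\'erez~\cite{LOP}, shown to be
sharp in~\cite{LNO}. As for~\eqref{e:converse}, the arXiv version of
\cite[Theorem~A]{Ni} states a bound for sparse operators, and hence for $M$
and $T$, with exponent $2$ for all nondegenerate $R$. Case~(i) improves this
exponent. The example for case~(iii) shows that in that generality it must be
corrected to~$3$, which does not affect the qualitative assertions
of~\cite{Ni}. For this reason we give an independent proof in case~(ii). The
standard nondegeneracy argument gives only the exponent~$4$; cf.~\cite{Ru2}.

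Under the convexity assumptions of~\cite{Ru1}, a theorem of Lerner~\cite{Le}
allows one to omit $X'$ from condition~1. Could $M$ even be replaced by
averages over disjoint cubes? This is so in variable exponent Lebesgue
spaces~\cite{Di}. The general case is discussed in~\cite{Ru1} and posed as a
question in~\cite{Ni}. We show that Theorem~\ref{t:equiv} cannot be extended
in this way.

\begin{theorem}\label{t:avg}
For any $1<p<q<\infty$ there is a $p$-convex and $q$-concave Musielak--Orlicz
space on $\R^n$ in which $M$ is unbounded, although the averaging operators
$f\mapsto\sum_{Q\in\mathcal P}f_Q\chi_Q$ are bounded uniformly over all
families $\mathcal P$ of disjoint cubes.
\end{theorem}

Section~\ref{s:prel} fixes the notation and lists the known results that we
use. Estimate~\eqref{e:direct} is proved in Section~\ref{s:czo}. In
Section~\ref{s:nd} we obtain~\eqref{e:converse} for weighted $\LL_2$ spaces.
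Section~\ref{s:lemma} transfers such estimates to arbitrary lattices, and in
Section~\ref{s:nec} we deduce Theorem~\ref{t:equiv} and~\eqref{e:converse}.
The examples for Theorems~\ref{t:main} and~\ref{t:avg} occupy
Sections~\ref{s:sharp} and~\ref{s:avg}.

\section{Preliminaries}\label{s:prel}

A lattice is a quasi-normed space $X$ of measurable functions, with full
support, in which $|f|\le|g|$ and $g\in X$ imply $f\in X$ and
$\|f\|_X\le\|g\|_X$. It has the Fatou property if its unit ball is closed under
convergence a.e. The lattices $X'$ and $X^\delta$ are given by
$\|g\|_{X'}=\sup_{\|f\|_X\le1}\int|fg|$ and
$\|f\|_{X^\delta}=\||f|^{1/\delta}\|_X^\delta$. If $X$ is a Banach lattice with
the Fatou property, then so is $X'$, and $X''=X$.

For an operator $U$ bounded in $\LL_2$, possibly with values in $\mathbb C^d$,
$\|U\|_X$ is the least constant in $\||Uf|\|_X\le C\|f\|_X$,
$f\in X\cap\LL_2$. For $U=M$ the Fatou property makes this the ordinary norm.
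For scalar linear $U$, truncation of the functions of $X$ shows that
\begin{equation}\label{e:dual}
\|U^*\|_{X'}\le\|U\|_X .
\end{equation}
A Calder\'on--Zygmund operator is a singular integral operator that is bounded
in $\LL_2(\R^n)$ and whose kernel satisfies the standard size estimate and the
standard H\"older estimates in both variables. Implied constants may depend on
$n$ and on the constants in the definitions of the operators involved.

Cubes have sides parallel to the axes. We write $\ell(Q)$ for the side length,
$tQ$ for the concentric dilate and $f_Q$ for the average of $f$ over $Q$, so
that $Mf(x)=\sup_{Q\ni x}|f|_Q$. For a weight $w$ we put $w(E)=\int_Ew$, and
$\LL_{p,w}$ is the space with norm $\|f\|_{p,w}=(\int|f|^pw)^{1/p}$. The same
subscript marks operator norms. We call $w$ \emph{tame} if $w$ and $1/w$ are
bounded. Let $M_w$ be the centered maximal operator over cubes for the measure
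$w\,dx$. By the Besicovitch covering theorem and interpolation,
$\|M_w\|_{p,w}\lesssim p'$.

A subfamily $\mathcal S$ of a dyadic grid is sparse if its cubes $Q$ contain
pairwise disjoint sets of measure at least $\eta|Q|$, where $\eta>0$ is a fixed
small constant depending on $n$. Put
\[
\Lambda(f,g)=\sup_{\mathcal S\text{ sparse}}\sum_{Q\in\mathcal S}|f|_Q|g|_Q|Q|,
\qquad
s(w)=\sup_{f,g}\frac{\Lambda(f,g)}{\|f\|_{2,w}\|g\|_{2,1/w}} .
\]
Clearly $s(w)=s(1/w)$. If $U$ is $M$ or a Calder\'on--Zygmund operator, then
sparse domination \cite{La,LeNa} gives
\begin{equation}\label{e:sparse}
\int|Uf||g|\lesssim\Lambda(f,g),\qquad\text{and hence}\qquad
\|U\|_{2,w}\lesssim s(w).
\end{equation}
This extends from bounded compactly supported $f$ to all $f\in\LL_2$ by the
Fatou lemma. Finally, let $[w]_2=\sup_Qw_Q(1/w)_Q$ and
$[w]_\infty=\sup_Qw(Q)^{-1}\int_QM(w\chi_Q)$. The mixed estimate of Hyt\"onen,
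P\'erez and Lacey \cite{HP,HL} reads
\begin{equation}\label{e:mixed}
s(w)\lesssim[w]_2^{1/2}\bigl([w]_\infty+[1/w]_\infty\bigr)^{1/2}\lesssim[w]_2 .
\end{equation}

\section{Calder\'on--Zygmund operators}\label{s:czo}

Estimate~\eqref{e:direct} comes from an inequality for a pair of \Ap1 weights.
Its proof uses parallel stopping cubes, a device from the two weight theory
(see~\cite{Hy}).

\begin{proposition}\label{p:pair}
If weights $u,v$ on $\R^n$ satisfy $Mu\le au$ and $Mv\le bv$, then
$\Lambda(u,v)\lesssim\bigl(a\log(eb)+b\log(ea)\bigr)\int uv$.
\end{proposition}

It suffices to consider a finite sparse family $\mathcal S$. For
$Q\in\mathcal S$ let $U(Q)=\max\{u_P\mid Q\subset P\in\mathcal S\}$, and define
$V(Q)$ from $v$ in the same way. Let $F(Q)$ be the largest $P\in\mathcal S$
containing $Q$ with $\lfloor\log_2U(P)\rfloor=\lfloor\log_2U(Q)\rfloor$, and
define $G(Q)$ from $V$ in the same way. These two cubes are nested, so by
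symmetry we need only sum over those $Q$ for which $G(Q)\subset F(Q)$.

Take such a $Q$ and put $G=G(Q)$. Then $v_Q\le2V(G)$. Since $G$ lies between
$Q$ and $F(Q)$, we also have $u_Q\le2U(G)\le2\inf_GMu\le2au_G$. By sparseness
and the weak type $(1,1)$ of $M$, the sum of $u_Q|Q|$ over all such $Q$ with a
given $G$ is at most a constant times
\[
\int_G\min\{M(u\chi_G),2au_G\}
\lesssim u(G)+\int_{u_G}^{2au_G}\frac{u(G)}t\,dt\lesssim u(G)\log(ea).
\]
Distinct cubes $G$ containing a given point have distinct values of
$\lfloor\log_2V(G)\rfloor$, so $\sum_GV(G)\chi_G\le4Mv\le4bv$. Thus our part of
the sum is at most a constant times
$\log(ea)\sum_GV(G)u(G)\le4b\log(ea)\int uv$. This proves
Proposition~\ref{p:pair}.

Now let $f\in X\cap\LL_2$ and $g\in X'$. The Rubio de Francia majorants
$u=\sum_{k\ge0}(2A)^{-k}M^k|f|$ and $v=\sum_{k\ge0}(2B)^{-k}M^k|g|$ satisfy
$Mu\le2Au$, $Mv\le2Bv$ and $\int uv\le4\|f\|_X\|g\|_{X'}$. We apply
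\eqref{e:sparse} and Proposition~\ref{p:pair} for almost every
$\omega\in\Omega$ (there is nothing to prove if $u(\cdot,\omega)$ or
$v(\cdot,\omega)$ is zero) and integrate over $\Omega$. Since $X''=X$, this
gives~\eqref{e:direct}.

\section{Nondegenerate singular operators}\label{s:nd}

The following notions are those of \cite{Ru1,Ru2}. The second goes back to
\cite[Chapter~V, \S4.6]{St}.

\begin{definition}\label{d:nd}
A bounded linear operator $R$ in $\LL_2(\R^n)$ is \Ap2-nondegenerate if
$[w]_2\le\varphi(\|R\|_{2,w})$ for some nondecreasing function $\varphi$ and
all tame $w$. It is nondegenerate along a direction $x_0\ne0$ if there is $c>0$
such that $|Rf|\ge cf_D$ a.e.\ on $D\pm rx_0$ for every ball $D$ of radius $r$
and every bounded $f\ge0$ supported on $D$.
\end{definition}

Throughout this section $w$ is tame, $\sigma=1/w$ and $K\ge1$. By duality,
$\|R_j\|_{2,\sigma}=\|R_j\|_{2,w}$.

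\begin{lemma}\label{l:comm}
If $\|R_j\|_{2,w}\le K$, then for all subsets $E,F$ of a cube $Q$
\[
\int_E\int_F\frac{(x_j-y_j)^2}{|x-y|^{n+1}}\,\sigma(y)w(x)\,dy\,dx
\lesssim K\ell(Q)\,w(E)^{1/2}\sigma(F)^{1/2}.
\]
\end{lemma}

Indeed, we may center $Q$ at the origin. With $f=\sigma\chi_F$ the left-hand
side is a constant multiple of $\int_E(x_jR_jf-R_j(x_jf))\,w$, and the
Cauchy--Schwarz inequality applies.

\begin{proposition}\label{p:all}
If $\|R_j\|_{2,w}\le K$ for all $j$, then $[w]_2\lesssim K^2$ and
$[w]_\infty+[\sigma]_\infty\lesssim K$. Consequently, $s(w)\lesssim K^{3/2}$.
\end{proposition}

The first estimate follows by summing Lemma~\ref{l:comm} over $j$ with $E=F=Q$.
For the second it suffices, by symmetry and scaling, to show that
$\int_QMf\lesssim Kw(Q)$ for $Q=[0,1]^n$ and $f=w\chi_Q$.

Let $d(y)$ be the distance from $y\in Q$ to $\partial Q$, and suppose that it is
attained on a face orthogonal to the $j$th axis. In the integral defining
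$R_j\chi_Q(y)$ the slab $|z_j-y_j|<d(y)$ contributes zero, and on the rest of
$Q$ the kernel has constant sign. Hence
$|R_j\chi_Q(y)|\gtrsim\int_{d(y)}^{1/2}dt/t$. Therefore
\[
\int_{3Q\setminus Q}|R_jf|\lesssim\int_Qw\log\frac ed
\lesssim w(Q)+\sum_i\int_Q|R_i\chi_Q|\,w\lesssim Kw(Q).
\]
Also, $\int_Q|R_jf|\le\|R_jf\|_{2,\sigma}\,w(Q)^{1/2}\le Kw(Q)$. The function
$g=f-w(Q)\chi_Q$ has mean zero, so the integral of $|R_jg|$ outside $3Q$ is
$O(w(Q))$. Altogether, $\|g\|_1+\sum_j\|R_jg\|_1\lesssim Kw(Q)$. By the Riesz
transform characterization of the Hardy space $\mathrm H_1$
\cite[Chapter~III, \S4.3]{St}, the Poisson maximal function
$g^+=\sup_{t>0}|P_t*g|$ satisfies $\|g^+\|_1\lesssim Kw(Q)$. Since $f\ge0$, we
have $Mf\lesssim f^+\le g^++w(Q)$, which gives the claim. The estimate for
$s(w)$ now follows from~\eqref{e:mixed}.

\begin{proposition}\label{p:dir}
If $R$ is nondegenerate along a direction parallel to the first coordinate
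vector $e_1$ and $\|R\|_{2,w}\le K$, then $s(w)\lesssim K^3$.
\end{proposition}

Testing $R$ on $\sigma\chi_D$ gives $\sigma_Dw_{D\pm rx_0}\lesssim K^2$. Fix an
integer $m\ge\sqrt n|x_0|$. Enclosing a cube $P$ in the concentric ball of
radius $m\ell(P)/|x_0|$, we obtain
\[
w_P\sigma_{P'}+\sigma_Pw_{P'}\lesssim K^2,\qquad P'=P\pm m\ell(P)e_1 .
\]
As $w_{P'}\sigma_{P'}\ge1$, it follows that $[w]_2\lesssim K^4$. Next, let
$x\in P\subset Q$. If $\ell(P)\le\ell(Q)/(2m+1)$, then one of the cubes $P'$
lies in $Q$, and by the Jensen inequality
\[
w_P\lesssim K^2/\sigma_{P'}\le K^2\bigl((w^{1/2})_{P'}\bigr)^2
\lesssim K^2M(w^{1/2}\chi_Q)(x)^2.
\]
Otherwise $w_P\lesssim w_Q$. Only subcubes of $Q$ are needed to compute
$M(w\chi_Q)$ on $Q$, so $[w]_\infty\lesssim K^2$ by the boundedness of $M$ in
$\LL_2$. The same is true of $\sigma$, and~\eqref{e:mixed} completes the proof.

For a single Riesz transform we estimate $\Lambda$ directly. The kernel of
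$R_1$ vanishes when $x_1=y_1$, so Lemma~\ref{l:comm} says little about mass
concentrated near a hyperplane $\{x_1=c\}$. The next lemma deals with exactly
this case.

\begin{lemma}\label{l:flat}
There is $\rho=\rho(n)\in(0,1)$ with the following property. Suppose that
$0\le f\in\LL_1\cap\LL_2$, a cube $Q$ and $c\in\R$ satisfy
\begin{gather}
\int_{tQ}f\le t^{2n}\int_Qf\quad\text{for all }t\ge2,\label{e:growth}\\
\int_{3Q\cap\{|y_1-c|>\rho\ell(Q)\}}f\le\rho\int_Qf.\label{e:flat}
\end{gather}
Then $|R_1f|\ge\rho f_Q$ on a subset of $Q$ of measure at least $\frac34|Q|$.
\end{lemma}

We may assume that $Q=[-\frac12,\frac12]^n$ and $\int_Qf=1$. Suppose that
$f_k,c_k$ are counterexamples for $\rho=1/k$, $k\ge2$. We pass to subsequences
freely. The slab $\{|y_1-c_k|\le1/k\}$ meets $Q$, so
$c_k\to c\in[-\frac12,\frac12]$. Split $f_k=f_k^1+f_k^2+f_k^3$ into the parts
supported on the intersection of $3Q$ with the slab, on the rest of $3Q$, and
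outside $3Q$.

The measures $f_k^1\,dy$ converge weakly to a positive measure $\nu$ on
$\Pi=\{y_1=c\}$ with $\nu(Q)\ge1$, and $R_1f_k^1\to R_1\nu$ pointwise off
$\Pi$. By the weak type $(1,1)$, $R_1f_k^2\to0$ in measure. Write
$R_1f_k^3=p_k+h_k$ on $2Q$, where $p_k$ is the Taylor polynomial of degree $n$
at $0$. The derivatives of order $m$ of the Riesz kernel are bounded by
$C^{m+1}m!\,|x|^{-n-m}$, and $\int f_k^3(y)|y|^{-2n-1}dy\lesssim1$
by~\eqref{e:growth}. Thus the derivatives of order $m$ of $h_k$ are bounded on
$2Q$ by $C_1^{m+1}m!$ for $m>n$, and then for all $m$ by the Taylor formula. So
$h_k$ converges uniformly on $2Q$ to a bounded real analytic function $h$.

We see that $R_1f_k-p_k\to R_1\nu+h$ in measure on $Q$. Since $|R_1f_k|<1/k$ on
subsets of $Q$ of measure $\frac14$, the polynomials $p_k$ are uniformly
bounded on subsets of $Q$ of measure $\frac18$. By the Remez inequality their
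coefficients are bounded, so $p_k\to p$. The function $R_1\nu+h+p$ vanishes on
a subset of $Q$ of positive measure. By analyticity it vanishes on one of the
two components of $\operatorname{int}(2Q)\setminus\Pi$, and $R_1\nu$ is bounded
there. But on either side of $\Pi$ the kernel has constant sign, so the
integral of $|R_1\nu|$ over the section $2Q\cap\{x_1=c\pm t\}$ is at least a
constant times $\nu(Q)/t$ for small $t>0$. This contradiction proves
Lemma~\ref{l:flat}.

\begin{proposition}\label{p:one}
If $\|R_1\|_{2,w}\le K$, then $s(w)\lesssim K^2$.
\end{proposition}

Let $f,g\ge0$ be bounded and compactly supported, and put
\[
F(x)=\sup_{Q\ni x}f_Qg_Q,\qquad
G=|R_1f||R_1g|+K^2M_\sigma(f/\sigma)\,M_w(g/w).
\]
Sparseness gives $\Lambda(f,g)\lesssim\int F$, and the Cauchy--Schwarz
inequality gives $\int G\lesssim K^2\|f\|_{2,w}\|g\|_{2,\sigma}$. So it suffices
to show that $\int F\lesssim\int G$.

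Let $F(x)>\lambda>0$. Among the cubes $Q\ni x$ with $f_Qg_Q>\lambda$ choose one
whose side $\ell$ exceeds half the supremum of the possible sides. Then
$f_{tQ}g_{tQ}\le f_Qg_Q$ for $t\ge2$, so both $f$ and $g$
satisfy~\eqref{e:growth}. We claim that, for some $c_0=c_0(n)>0$,
\begin{equation}\label{e:claim}
|3Q\cap\{G\ge c_0\lambda\}|\ge c_0|Q|.
\end{equation}
Choose $c$ and $c'$ so that $\{y_1=c\}$ bisects the $w$-measure of $7Q$ and
$\{y_1=c'\}$ bisects its $\sigma$-measure. If both $(f,c)$ and $(g,c')$
satisfy~\eqref{e:flat}, then $|R_1f||R_1g|\ge\rho^2\lambda$ on half of $Q$ by
Lemma~\ref{l:flat}, and \eqref{e:claim} holds.

Otherwise, by symmetry, we may assume that \eqref{e:flat} fails for $(f,c)$.
Divide $3Q$ into a bounded number of equal cubes with sides at most
$\rho\ell/4$. One of them, $P$, meets $\{|y_1-c|>\rho\ell\}$ and satisfies
$\int_Pf\gtrsim\int_Qf$. The cube $3P\subset7Q$ lies at distance at least
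$\rho\ell/2$ from $\{y_1=c\}$. Lemma~\ref{l:comm}, applied to the part of $7Q$
on the other side of this hyperplane and to $3P$, yields
$w(7Q)\sigma(3P)\lesssim K^2|Q|^2$. For $z\in P$ we have
\[
\int_Pf\le\sigma(3P)\,M_\sigma(f/\sigma)(z),\qquad
\int_Qg\le w(7Q)\,M_w(g/w)(z).
\]
Hence $G\gtrsim\lambda$ on $P$, and \eqref{e:claim} holds again.

By~\eqref{e:claim}, $M\chi_{\{G\ge c_0\lambda\}}\ge3^{-n}c_0$ on
$\{F>\lambda\}$. Thus $|\{F>\lambda\}|\lesssim|\{G\ge c_0\lambda\}|$, and
integration in $\lambda$ completes the proof of Proposition~\ref{p:one}.

\section{From weighted spaces to lattices}\label{s:lemma}

In this section $0<\delta\le1$, and $X$ is a lattice on $\R^n\times\Omega$ such
that $X^\delta$ is a Banach lattice with the Fatou property. In particular,
$\|\cdot\|_X^\delta$ is subadditive. Let $R\ne0$ be a bounded linear operator in
$\LL_2(\R^n)$, possibly with values in $\mathbb C^d$, and suppose that
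$K=\max\{\|R\|_X,\|R\|_{\LL_2}\}$ is finite.

\begin{theorem}\label{t:transfer}
There is $C_\delta$ such that, if $U$ is $M$ or a bounded linear operator in
$\LL_2(\R^n)$, then
\[
\|U\|_X\le2^{1/\delta}\sup\bigl\{\|U\|_{2,w}\bigm|
w\text{ is tame},\ \|R\|_{2,w}\le C_\delta K\bigr\}.
\]
\end{theorem}

For order continuous Banach lattices this is essentially contained in
\cite[\S2.3]{KLW}, which extends work of Rubio de Francia~\cite{RdF}. Our proof
does not use the dual of $X$. It separates a point from a cone in $\LL_1$, much
as in the proof of Agler's realization theorem (see~\cite{AM}).

For a finite family $F=(f_i)$ write $|F|=(\sum|f_i|^2)^{1/2}$,
$\|F\|_X=\||F|\|_X$ and $RF=(Rf_i)$. We need a form of the Grothendieck theorem
due to Krivine~\cite{Kr} and, for $\delta<1$, to Kalton~\cite{Ka}. We include
the short proof available in our setting.

\begin{lemma}\label{l:groth}
There is $c_\delta\ge1$ such that $\|RF\|_X\le c_\delta K\|F\|_X$ for all finite
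families $F$ in $X\cap\LL_2$.
\end{lemma}

Let $F=(f_i)_{i=1}^N$. For random signs $\eps_i$ put $g_\eps=\sum\eps_if_i$ and
$g'_\eps=g_\eps\chi_{\{|g_\eps|\le\lambda|F|\}}$. The Khintchine inequality
gives, with $c=c(\delta)$,
\[
|RF|^\delta\le c\,\mathbb E|Rg'_\eps|^\delta+|RF_1|^\delta,\qquad
F_1=\bigl(c^{1/\delta}2^{-N/2}(g_\eps-g'_\eps)\bigr)_\eps .
\]
The first term has norm at most $c(\lambda K\|F\|_X)^\delta$ in $X^\delta$.
Since $\mathbb E|g_\eps|^4\le3|F|^4$, the choice $\lambda=2\sqrt3\,c^{1/\delta}$
ensures that $|F_1|\le\frac12|F|$. Iterating, we get families with
$|F_k|\le2^{-k}|F|$. Then $|RF_k|\to0$ in $\LL_2$, and the remaining terms form
a geometrically convergent series in $X^\delta$. The lemma follows.

Let us prove Theorem~\ref{t:transfer} with $C_\delta=2^{1/\delta}c_\delta$. Put
$L=C_\delta K$, and let $S$ be any finite number greater than the supremum in
the statement. Fix $f\in X\cap\LL_2$ and put $h=Uf/S$. The functions
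\[
|F|^2-L^{-2}|RF|^2+u,
\]
where $F$ is a finite family in $\LL_2$ and $0\le u\in\LL_1$, form a convex
cone $\mathcal C$ in the real space $\LL_1(\R^n\times\Omega)$. Suppose that
$W\in\LL_\infty$ is nonnegative on $\mathcal C$. Then $W\ge0$ and
$\int|Rg|^2W\le L^2\int|g|^2W$ for all $g\in\LL_2$. Take
$g=\phi(x)\chi_E(\omega)$, with $\phi$ in a countable dense subset of
$\LL_2(\R^n)$ and $E$ of finite measure. It follows that the same inequality
holds on $\R^n$ for almost every $W(\cdot,\omega)$. As $L\ge\|R\|_{\LL_2}$, it
also holds for the tame weights $W(\cdot,\omega)+\tau$, $\tau>0$. Letting
$\tau\to0$, we conclude that $\int(|f|^2-|h|^2)W\ge0$.

By the Hahn--Banach theorem, $|f|^2-|h|^2$ lies in the closure of $\mathcal C$.
So for every $\tau>0$ there are a finite family $F$ in $\LL_2$ and a function
$e\ge0$ with $\|e\|_2<\tau$ such that
$|h|^2+|F|^2\le|f|^2+L^{-2}|RF|^2+e^2$. Hence
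\begin{equation}\label{e:cone}
m:=\max\{|h|,|F|\}\le|f|+L^{-1}|RF|+e .
\end{equation}
We do not know that $|F|\in X$, so for $t>0$ we use the functional
\[
N_t(u)=\inf\bigl\{\|u_0\|_X^\delta+t\|u_1\|_2^\delta\bigm|
|u|\le u_0+u_1,\ u_0,u_1\ge0\bigr\}.
\]
It is monotone, subadditive and finite on $\LL_2$. If $|F|\le u_0+u_1$, then $F$
is the sum of the two families $Fu_i/(u_0+u_1)$. Therefore Lemma~\ref{l:groth}
gives $N_t(L^{-1}|RF|)\le\frac12N_t(|F|)$. By~\eqref{e:cone},
\[
N_t(m)\le\|f\|_X^\delta+\tfrac12N_t(m)+t\tau^\delta .
\]
Thus $N_t(h)\le2\|f\|_X^\delta+2t\tau^\delta$, and letting $\tau\to0$ we get
$N_t(h)\le2\|f\|_X^\delta$ for all $t$. As $t\to\infty$, almost optimal
decompositions have $u_1\to0$ in $\LL_2$, so that $(|h|-u_1)_+\to|h|$ a.e.\
along a sequence. The Fatou property yields $\|h\|_X^\delta\le2\|f\|_X^\delta$,
and Theorem~\ref{t:transfer} is proved.

\section{Necessity of \Ap1-regularity}\label{s:nec}

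Let $X$ be a Banach lattice with the Fatou property, and suppose that
$K=1+\|R\|_X$ is finite. Apply Theorem~\ref{t:transfer} to $X$ and $R$ and,
using~\eqref{e:dual}, to $X'$ and $R^*$. (For the vector of Riesz transforms
the adjoints are taken componentwise.) Passing from $R^*$ to $R$ replaces $w$
by $1/w$, which does not change $s(w)$. Thus by~\eqref{e:sparse}
\begin{equation}\label{e:final}
\|M\|_X+\|M\|_{X'}+\|T\|_X\lesssim
\sup\{s(w)\mid w\text{ is tame},\ \|R\|_{2,w}\le CK\}.
\end{equation}
If $R$ is \Ap2-nondegenerate, the right-hand side is finite
by~\eqref{e:mixed}. This is the implication $3\Rightarrow1$ of
Theorem~\ref{t:equiv}; note that it uses no kernel estimates for $R$. The
implication $1\Rightarrow2$ follows from~\eqref{e:direct}, and $2\Rightarrow3$
is obvious.

Estimate~\eqref{e:converse} follows from~\eqref{e:final} and
Propositions~\ref{p:all}, \ref{p:one} and~\ref{p:dir}. In the last two cases we
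first rotate the coordinates so that the relevant direction is that of $e_1$.
This changes $M$ by a bounded factor and preserves the class of
Calder\'on--Zygmund operators.

\section{Sharpness of the estimates}\label{s:sharp}

Here $\Omega$ is a point and $0<\eps\le\frac12$. Our weights depend only on
$z\in\R^m$, where $x=(x',z)$ and $m$ is $1$ or $2$. For such a weight the norm
of $M$ on $\R^n$ is at least its norm on $\R^m$, as one sees by testing on
$f(z)\chi_{[0,L]^{n-m}}(x')$ with $L\to\infty$. By the Plancherel theorem in
$x'$, the norm of a Fourier multiplier in $\LL_{2,w}(\R^n)$ is at most the
supremum of the norms in $\LL_{2,w}(\R^m)$ of the multipliers obtained by
fixing~$\xi'$.

\subsection*{The exponent $3/2$}
Let $\nu$ be the standard Cantor measure on $[0,1]$, let $\beta=1-\eps$, and put
\[
\Psi(z)=\int\frac{d\nu(t)}{t-z},\qquad u=|\Psi|^\beta,\qquad w=1/u .
\]
The zeros of $\Psi$ in the gaps of the Cantor set were used for a two weight
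example in~\cite{LSU}. We show that the Hilbert transform $H$ satisfies
$\|H\|_{2,w}\lesssim\eps^{-1}$, while $\|M\|_{2,w}\gtrsim\eps^{-3/2}$.

The first estimate is of Helson--Szeg\H o type~\cite{HS}. In the upper
half-plane $\operatorname{Im}\Psi>0$, so $\Theta=(-i\Psi)^\beta$ satisfies
$|\operatorname{Im}\Theta|\le\eps^{-1}\operatorname{Re}\Theta$. For $y>0$ the
function $\Theta_y=\Theta(\cdot+iy)$ is bounded and analytic. If $f\in\LL_2$ is
real, then $(f+iHf)^2\Theta_y$ belongs to the analytic Hardy space
$\mathrm H_1$ and has integral zero. Taking real parts, we get
\[
\int(Hf)^2\operatorname{Re}\Theta_y\le\int f^2\operatorname{Re}\Theta_y
+\frac2\eps\int|f||Hf|\operatorname{Re}\Theta_y .
\]
So the norm of $H$ for the weight $\operatorname{Re}\Theta_y$ is at most
$1+2/\eps$. As $y\to0$, this weight tends to $u\cos(\pi\beta/2)$ locally
uniformly off the Cantor set. The Fatou lemma gives
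$\|Hf\|_{2,u}\le(1+2/\eps)\|f\|_{2,u}$, first for $f$ with compact support off
that set and then, by truncation, in general. By~\eqref{e:dual} the same bound
holds for $w$.

Now let $I$ be one of the $2^k$ Cantor intervals of length $3^{-k}$, and let $G$
be its middle third. Let $\psi$ be the function $(2/3)^k\Psi|_G$, transplanted
to $(\frac13,\frac23)$ by the increasing affine map. The part of $\nu$ outside
$I$ consists of pieces of mass $2^{-j}$ at distance at least $3^{-j}$ from $I$,
$1\le j\le k$. So by self-similarity
\[
|\psi-\Psi|\le3,\qquad1\le\Psi'\le\psi'\le\Psi'+2
\qquad\text{on }(\tfrac13,\tfrac23).
\]
On this interval $\Psi$ is integrable and increases from $-\infty$ to
$+\infty$. Hence $\int|\psi|^\beta\approx1$. Moreover, $\psi$ has a zero in a
fixed compact subinterval, and $\psi'\lesssim1$ in a fixed neighborhood of that
subinterval. Hence $\int|\psi|^{-\beta}\gtrsim\eps^{-1}$. In other words,
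\[
u(G)\approx3^{-k}(3/2)^{k\beta},\qquad
w(G)\gtrsim\eps^{-1}3^{-k}(2/3)^{k\beta}.
\]
Summing over the gaps in $I$ gives $u_I\approx\eps^{-1}(3/2)^{k\beta}$. For
$f=u\chi_{[0,1]}$ we thus have $\|f\|_{2,w}^2\approx\eps^{-1}$, while
\[
\|Mf\|_{2,w}^2\ge\sum_Iu_I^2\,w(G)
\gtrsim\eps^{-3}\sum_{k\ge0}(2/3)^{k\eps}\approx\eps^{-4}.
\]

On $\R^n$ we use the weight $w(x_n)$. For fixed $\xi'$ the symbol of each $R_j$
is a function of $\xi_n$ with modulus at most $1$ and variation at most $2$.
The corresponding operator is a bounded multiple of the identity plus an
integral of modulations of $H$ against a measure of mass at most $1$. So
$\|R_j\|_{2,w}\lesssim\eps^{-1}$ for all $j$, and case~(i) is sharp.

\subsection*{The exponents $2$ and $3$}
Consider the two situations
\begin{align*}
R&=R_1,& m&=1,& w(z)&=|z|^{1-\eps};\\
R&=R_1R_n,& m&=2,& w(z)&=|z|^{3-2\eps}|z_2|^{\eps-1},
\end{align*}
with $n>m$ and $\sigma=1/w$. The kernel of $R_1R_n$ is a multiple of
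$x_1x_n|x|^{-n-2}$, so this operator is nondegenerate along $3(e_1+e_n)$. We
claim that $\|R\|_{2,w}\lesssim\eps^{-1/2}$ in both situations.

Fix $\xi'$, put $a=|\xi'|$, and let $\zeta$ be the variable dual to $z$. Up to a
bounded factor independent of $\zeta$, the symbol of $R$ equals
\[
\int_0^\infty at^{-1/2}e^{-a^2t}\,\gamma(t^{1/2}\zeta)\,dt,
\]
where $\gamma(\zeta)$ is $e^{-\zeta^2}$ or $\zeta_2e^{-|\zeta|^2}$,
respectively. The measure $at^{-1/2}e^{-a^2t}dt$ has mass $\sqrt\pi$, and $w$ is
homogeneous. So it suffices to estimate convolution with $k(z)=e^{-z^2}$ or
$k(z)=z_2e^{-|z|^2}$, respectively.

Let $P,P'$ be unit cubes of the integer lattice in $\R^m$ at distance $d$, with
centers $c,c'$. Then $w(c)/w(c')\lesssim(1+d)^4$. If $m=1$, then
$w(P)\lesssim w(c)$ and $\sigma(P)\lesssim\sigma(c)/\eps$. If $m=2$, then
$w\approx w(c)$ on $P$ unless $P$ touches the axis $z_2=0$, in which case
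\[
w(P)\lesssim\frac{w(c)}\eps,\quad\sigma(P)\lesssim\frac{\sigma(c)}\eps,\quad
\int_Pz_2^2w\lesssim w(c),\quad\int_Pz_2^2\sigma\lesssim\sigma(c).
\]
When both squares touch the axis we use $(z_2-y_2)^2\le2z_2^2+2y_2^2$. In every
case
\[
\int_P\int_{P'}k(z-y)^2\sigma(y)w(z)\,dy\,dz
\lesssim\eps^{-1}(1+d)^6e^{-2d^2}.
\]
The left-hand side is the squared Hilbert--Schmidt norm of the $(P,P')$ block
of the convolution in $\LL_{2,w}$. The Schur test now proves the claim.

Take $f=\sigma\chi_{\{|z|<1\}}$, so that $\|f\|_{2,w}^2\approx\eps^{-1}$ and
$Mf(z)\gtrsim\eps^{-1}|z|^{\eps-m}$ for $|z|<1$. If $m=1$, this gives
$\|M\|_{2,w}\gtrsim\eps^{-1}$. If $m=2$, then in polar coordinates
\[
\|Mf\|_{2,w}^2\gtrsim\eps^{-2}\int_0^1r^{\eps-1}dr
\int_0^{2\pi}|\sin\phi|^{\eps-1}d\phi\approx\eps^{-4},
\]
so $\|M\|_{2,w}\gtrsim\eps^{-3/2}$. Thus cases~(ii) and~(iii) are sharp.

\subsection*{The logarithm}
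We adapt the weights of Reguera and Thiele~\cite{RT} and of Lerner, Nazarov and
Ombrosi~\cite{LNO}. The additional task is to control $M$ in $X$ and in $X'$
with two independent parameters. For $p\ge2$ and all integers $N\ge N_0$, where
$N_0$ is an absolute constant, we construct $X$ with
\begin{equation}\label{e:logex}
\|M\|_X\lesssim N,\qquad\|M\|_{X'}\lesssim pN,\qquad
\|R_n\|_X\gtrsim pN\log N,
\end{equation}
with constants independent of $p$ and $N$. This is enough: by symmetry we may
assume that $a\le b$, and then take $N=N_0\lceil a\rceil$ and $p=2b/a$.

The cells of generation $0$ are the intervals $[j,j+1)$, $j\in\mathbb Z$. The
middle third $J$ of a cell $I$ of generation $k$ is cut into $N$ equal cells of
generation $k+1$. The first and the last of them are called end cells. Next to
each of these two end cells, outside $J$, we mark an interval $e$ of the same
length, and we denote that end cell by $e^*$. Let $E$ be the union of all
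marked intervals, let $U_k$ be the union of the cells of generation $k$, and
let $D_k=U_k\setminus U_{k+1}$. Put $r=p'$, $\theta=1-1/N$,
$a_k=(3\theta)^k$, and
\[
v=\sum_ka_k\chi_{D_k},\qquad\sigma=v^{1-r}\bigl(1+(N-1)\chi_E\bigr),\qquad
w=\sigma^{1-p}.
\]
We regard these weights as functions of $x_n$, and the sets as slabs in $\R^n$
when needed. Let $X=\LL_{p,w}(\R^n)$, so that $X'=\LL_{r,\sigma}(\R^n)$.

Let an interval $\Delta$ meet $D_k$. If it meets $U_{k+2}$ inside a cell of
generation $k+1$, then it covers a third of that cell. Therefore
\begin{equation}\label{e:geom}
|\Delta\cap U_j|\le3^{k+2-j}|\Delta|\quad\text{for all }j>k.
\end{equation}
It follows that $Mv\le10Nv$. Since $w\le v\le N^{p-1}w$, the Fefferman--Stein
inequality $\|Mf\|_{p,v}\lesssim\|f\|_{p,Mv}$, which is uniform in $p\ge2$
\cite[Chapter~II, \S1]{St}, gives the first estimate in~\eqref{e:logex}.

A cell $I$ of generation $k$ has $v(I)=\frac23Na_k|I|$. The fraction $1/N$ of
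this mass lies outside $J$, and each of the $N$ subcells carries the fraction
$\theta/N$. So the part of $I$ not covered by smaller end cells carries the
fraction $\frac1N\sum_{j\ge0}\theta^j(1-\frac2N)^j\ge\frac13$ of $v(I)$. For
distinct end cells these parts are disjoint. Hence, for any $\phi\ge0$ on $\R$,
\begin{equation}\label{e:carl}
\sum_ev(e^*)\inf_{e^*}\phi\le3\int\phi v .
\end{equation}

Let $\|f\|_{r,\sigma}=1$ and $h=M_v(f/v)$, so that $\|h\|_{r,v}\lesssim p$. If
$x\in Q$ and $|y-x|\lesssim\ell(Q)$, then enlarging $Q$ to a cube centered at
$y$ gives $|f|_Q\lesssim Nv(x)h(y)$. In particular $Mf\lesssim Nvh$, and
$\int(Mf)^rv^{1-r}\lesssim(pN)^r$. It remains to treat $E$. Let
$x_n\in e\subset D_k$. A cube $Q\ni x$ with $\ell(Q)\le|e|/3$ lies in
$D_k\cup D_{k+1}$, and for larger cubes we can take $y=(x',t)$ with any
$t\in e^*$. Thus
\[
Mf(x)\lesssim M(f\chi_{D_k\cup D_{k+1}})(x)+Na_k\inf_{t\in e^*}h(x',t).
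\]
Since $Na_k|e|\lesssim v(e^*)$, the unweighted estimate for $M$
and~\eqref{e:carl} give
\[
\int_E(Mf)^r\sigma\lesssim
Np^r\sum_ka_k^{1-r}\int_{D_k\cup D_{k+1}}|f|^r+N^r\int h^rv\lesssim(pN)^r .
\]
This proves the second estimate in~\eqref{e:logex}.

For the third, note that the multipliers
$-i\xi_n(\lambda^2|\xi'|^2+\xi_n^2)^{-1/2}$, $\lambda>0$, have the same norm in
$X'$ as $R_n$, by dilation in $x'$. As $\lambda\to0$ they converge strongly in
$\LL_2$ to $H$ acting in $x_n$. By the Fatou lemma and~\eqref{e:dual}, it is
enough to show that $\|H\|_{r,\sigma}\gtrsim pN\log N$ on the line.

Put $L=\lceil pN\rceil$ and $f=\sum_{k=0}^{2L}3^k\chi_{D_k\cap[0,1]}$. For
$k\le2L$ we have $\theta^{k(1-r)}\approx1$, so
$\sigma(D_k\cap[0,1])\approx3^{-kr}$ and $\|f\|_{r,\sigma}^r\approx L$. Fix a
cell $I\subset[0,1]$ of generation $k\le L$. Let $e_-$ and $e_+$ be the halves
of its left and right marked intervals that are farther from $J$. Each of the
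$N$ subcells of $J$ has $f$-average at least $L3^k$, so
\[
\pm H(f\chi_J)\gtrsim L3^k\log N\quad\text{on }e_\pm .
\]
On $e_-\cup e_+$ we have
$|H(f\chi_{I\setminus J})|=3^k|H\chi_I-H\chi_J|\lesssim3^k\log N$. This set is
at distance at least $|I|/6$ from $\R\setminus I$. So the oscillation of
$H(f\chi_{\R\setminus I})$ on it is at most a constant times
$\sup_{D_k}Mf$, which is $O(L3^k)$ by~\eqref{e:geom}. For large $N_0$ it follows
that $Hf(x)-Hf(y)\gtrsim L3^k\log N$ for all $x\in e_+$ and $y\in e_-$.
Therefore $|Hf|\gtrsim L3^k\log N$ throughout one of $e_\pm$. The intervals
selected in this way in generation $k$ have total $\sigma$-measure comparable
to $3^{-kr}$. Summing over $k\le L$ gives
$\|Hf\|_{r,\sigma}^r\gtrsim L(L\log N)^r$. This proves~\eqref{e:logex} and
completes the proof of Theorem~\ref{t:main}.

\section{Averaging operators}\label{s:avg}

We now prove Theorem~\ref{t:avg}; the constants here may depend on $p$ and $q$.
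For $t,s\ge0$ let $\Phi(t,s)=t^q(t+s)^{p-q}$, with $\Phi(0,0)=0$. This function
is jointly convex, since $\Phi^{1/p}$ is the perspective of the convex function
$t^{q/p}$ evaluated at $(t,t+s)$. Given $0\le b\in\LL_1(\R^n)$, let $X$ be the
Musielak--Orlicz space with modular $\int\Phi(|f|,b)$. The ratio $\Phi/t^p$ is
nondecreasing in $t$ and $\Phi/t^q$ is nonincreasing. So the equivalent
function $\int_0^t\Phi(\tau,s)\,d\tau/\tau$ is convex in $t^p$ and concave in
$t^q$, and $X$ is $p$-convex and $q$-concave.

Considering the cases $t+s'\le2(t+s)$ and $t+s'>2(t+s)$, we see that
$\Phi(t,s)\le2^q\Phi(t,s')+(s'-s)_+^p$. With $s'=b_Q$ and the Jensen inequality
this gives
\[
\int_Q\Phi(|f|_Q,b)\le2^q\int_Q\Phi(|f|,b)+o(b,Q)^p,\qquad
o(b,Q)=|Q|^{1/p}\bigl(b_Q-\inf_Qb\bigr).
\]
Hence the averaging operators are uniformly bounded in $X$ as soon as
\begin{equation}\label{e:jn}
\sup_{\mathcal P}\sum_{Q\in\mathcal P}o(b,Q)^p<\infty .
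\end{equation}
We construct such a $b$ outside $\LL_p$, in the spirit of the example of a
function in $JN_p\setminus\LL_p$ in~\cite{DHKY}.

Let $\mathcal G_1$ consist of a unit cube $Q_0$. To obtain $\mathcal G_{k+1}$,
cut every cube of $\mathcal G_k$ into $N_k^n$ equal cubes and shrink each of
them about its center by a factor $\rho_k\le\frac13$. Let $U_k$ be the union of
$\mathcal G_k$, let $m_k=|U_k|$, and let $d\nu_k=m_k^{-1}\chi_{U_k}dx$. Choose a
continuous function $0\le b_k\le m_k^{-1/p}\chi_{U_k}$ that equals $m_k^{-1/p}$
on all cubes $\frac12G$, $G\in\mathcal G_k$. Put $b=\sum_kb_k$.

The parameters are chosen inductively, with $r_0=\infty$. Given $b_k$, take
$r_k<\min\{1,r_{k-1}\}$ so small that $\sum o(b_k,Q)^p\le2^{-kp}$ for any
disjoint cubes with sides at most $r_k$. This is possible by uniform
continuity. Take $N_k\ge2^k(3/r_k)^n$. Finally, take $\rho_k$ so small that
$m_{k+1}=\rho_k^nm_k$ satisfies
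\[
(r_k^{-n}m_{k+1})^{1/p'}\le2^{-k-1},\qquad
\sum_{j\le k}m_j^{-1/p}\le\bigl((k+1)m_{k+1}\bigr)^{-1/p}.
\]
Since $\|b_{k+1}\|_1\le m_{k+1}^{1/p'}$, the first condition shows that
$b\in\LL_1$ and that $\sum o(b_{k+1},Q)^p\le2^{-(k+1)p}$ for any disjoint cubes
with sides greater than $r_k$.

Let $\mathcal P$ be a finite disjoint family, and let
$\mathcal P_k=\{Q\in\mathcal P\mid r_k<\ell(Q)\le r_{k-1}\}$. We have
$o(b,Q)\le\sum_ko(b_k,Q)$ and $o(b_k,Q)^p\le\nu_k(Q)$. By the Minkowski
inequality,
\[
\Bigl(\sum_{Q\in\mathcal P}o(b,Q)^p\Bigr)^{1/p}
\le2+\Bigl(\sum_k\sum_{Q\in\mathcal P_k}\nu_k(Q)\Bigr)^{1/p}.
\]
Counting the subcubes cut by $\partial Q$ shows that
$|\nu_{j+1}(Q)-\nu_j(Q)|\le2n/N_j$. At most $(3/r_k)^n$ cubes of $\mathcal P_k$
meet $Q_0$. So replacing every $\nu_k$ by a single $\nu_l$ with $l$ large
changes the last double sum by at most $4n$. That sum is therefore at most
$1+4n$, and \eqref{e:jn} holds.

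Finally, let $f=(km_k)^{-1/p}$ on
$\bigcup_{G\in\mathcal G_k}\frac12G\setminus U_{k+1}$, $k\ge1$, and $f=0$
elsewhere. Then $\int\Phi(f,b)\le\sum_kk^{-q/p}<\infty$. The sets
$\bigcup_{G\in\mathcal G_k}(2G\setminus G)\subset U_{k-1}\setminus U_k$,
$k\ge2$, are disjoint. The $k$th of them has measure at least $m_k$, and on it
$Mf\gtrsim(km_k)^{-1/p}\ge b$. Hence
$\int\Phi(\lambda Mf,b)\ge c_\lambda\sum_{k\ge2}1/k=\infty$ for every
$\lambda>0$. Thus $Mf\notin X$, and Theorem~\ref{t:avg} is proved.

\section{Concluding remarks}

Theorem~\ref{t:transfer} does not require local convexity. So the bounds for
$\|M\|_X$ and $\|T\|_X$ in~\eqref{e:converse} hold with the same exponents, and
with constants depending also on $\delta$, whenever $X^\delta$ is a Banach
lattice with the Fatou property for some $0<\delta\le1$.

Haar multipliers with coefficients $\pm1$ satisfy~\eqref{e:sparse}
uniformly~\cite{La}. Applying case~(i) to $X=\LL_p(\R;E)$ therefore shows that
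the $\mathrm{UMD}_p$ constant of a UMD Banach function lattice $E$ is at most a
constant times $(1+\|H\|_X)^{3/2}$. For general Banach spaces the optimal
exponent is $2$, by a recent result of Lorist and van Neerven~\cite{LvN}.

Our example for case~(iii) needs three dimensions. We have not determined the
best exponent for the whole class of operators nondegenerate along a direction
when $n\le2$.

\end{document}
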